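\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Relative difference families with arbitrary block size\\ and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$. A $(G,H,k,\lambda)$ difference family is a family of $k$-subsets of $G$ whose differences avoid $H$ and cover every other element $\lambda$ times. We prove that there is an absolute constant $C$ such that, whenever $[G:H]\geq 2k$ and $\lambda\geq k(\log|G|)^C$, such a family exists if and only if one divisibility condition and two parity conditions hold. Nothing is assumed about the structure of $G$, and $k$ may grow with $|G|$. In particular, when $k$ is proportional to $|G|$, polylogarithmically many base blocks suffice in every finite group. The proof rests on an entropy argument which turns signed solutions into nonnegative ones. We give applications to cyclic group divisible designs, to multiples of symmetric designs, to $1$-rotational designs and to optimal quasi-cyclic constant-weight codes.
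\end{abstract}

\section{Introduction}

Groups are finite and written multiplicatively, except for the cyclic group $\Z_v$. Families of sets may have repeated members, and $\log$ is the natural logarithm.

Let $H$ be a proper subgroup of a group $G$, and let $k\geq2$ and $\lambda\geq1$. For $B\subseteq G$, let $\Delta B$ be the multiset of all $xy^{-1}$ with $x,y\in B$ and $x\neq y$. A family $\F$ of $k$-subsets of $G$, called \emph{base blocks}, is a $(G,H,k,\lambda)$-\emph{relative difference family} (DF) if the multiset union $\Delta\F$ of the $\Delta B$, $B\in\F$, consists of $\lambda$ copies of $G\setminus H$. For $H=\{1\}$ we speak of a $(G,k,\lambda)$-DF, and for cyclic $G$ of a $(|G|,|H|,k,\lambda)$-CDF.

Three necessary conditions come from counting. Each base block has $k(k-1)$ differences. An involution $xy^{-1}$ also arises as $yx^{-1}$. Finally, a base block with $i$ points in a subgroup of index two has $2i(k-i)$ differences outside that subgroup, and this is a multiple of $4$ when $k$ is odd.

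\begin{Lemma}\label{lem:nece}
If there exists a $(G,H,k,\lambda)$-DF, then
\begin{enumerate}
\item[$(1)$] $\lambda(|G|-|H|)\equiv0\pmod{k(k-1)}$;
\item[$(2)$] $\lambda$ is even if $G\setminus H$ contains an involution;
\item[$(3)$] if $k$ is odd, $\lambda\,|G\setminus(H\cup N)|\equiv0\pmod 4$ for every subgroup $N$ of index two in $G$.
\end{enumerate}
\end{Lemma}

Sufficiency has mostly been studied either for very small $k$ or in very special groups. In cyclic groups, the case $k=3$ goes back to Peltesohn \cite{Peltesohn} and was completed for all $H$ by Wang and Chang \cite{WC}. For $k=4$ and $\lambda=1$, Zhang, Feng and Wang \cite{ZFW} settled $|H|\in\{1,4\}$, Zhao, Zhao, Chang, Feng, Wang and Zhang \cite{Zhao} settled $|H|\in\{2,3,6\}$, and Zhang, Zhou and Chang \cite{ZZC} recently settled six further values of $|H|$. These constructions combine linear formulas with a computer search, and they are tied to the block size.

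For general $k$, the classical result is due to Wilson and concerns finite fields.

\begin{Theorem}[\cite{Wilson}]\label{thm:Wilson}
Let $q>k$ be a prime power with $\lambda(q-1)\equiv0\pmod{k(k-1)}$. The additive group of $\mathbb F_q$ has an $(\mathbb F_q,k,\lambda)$-DF if $\lambda\geq k(k-1)$, or if $2\lambda$ is a multiple of $k$ or of $k-1$, or if $q>\binom k2^{k(k-1)}$.
\end{Theorem}

Parts of this theorem extend to rings and to groups with suitable automorphisms \cite{Buratti,Furino}, under strong restrictions on the prime factors of the order. If no group is prescribed, Kuperberg, Lovett and Peled \cite{KLP} proved that designs on $v$ points with arbitrary block size exist once the divisibility conditions hold and the number of blocks exceeds a fixed power of $v$. Their method is a local central limit theorem, with many more blocks than equations. A difference family with $\lambda$ close to $k$ has only about $|G|/k$ base blocks, which for large $k$ is far fewer than the number of equations.

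Our main result applies to all groups and all block sizes at once.

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\geq2$, let $H$ be a subgroup of index at least $2k$ in a group $G$, and let
\[
\lambda\geq k(\log|G|)^C .
\]
Then there exists a $(G,H,k,\lambda)$-DF if and only if conditions $(1)$--$(3)$ of Lemma \ref{lem:nece} hold.
\end{Theorem}

Up to a constant factor, the hypothesis asks for $(|G|/k)(\log|G|)^C$ base blocks. It is therefore optimal up to the logarithmic factor when $k$ is proportional to $|G|$. For $(\log q)^{C+1}\leq k\leq q/2$ it also improves the bound $\lambda\geq k(k-1)$ of Theorem \ref{thm:Wilson}. The theorem does not reach $\lambda=1$.

Section \ref{sec:proof} proves Theorem \ref{thm:main} in a stronger form, in which any nearly uniform list of differences may be prescribed (Theorem \ref{thm:general}). Section \ref{sec:appl} gives applications to cyclic group divisible designs (Theorems \ref{thm:cyclic} and \ref{thm:multiple}), $1$-rotational designs (Theorem \ref{thm:rot}) and constant-weight codes (Theorem \ref{thm:code}). Section \ref{sec:concl} discusses what remains open.

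\section{Existence of $(G,H,k,\lambda)$-difference families}\label{sec:proof}

\subsection{Prescribing the list of differences}

Put $v=|G|$, $h=|H|$, $g=v/h$ and $\Omega=G\setminus H$, and assume $2\leq k\leq g/2$. A \emph{coset} is a right coset $Hx$. A set or sequence is \emph{transversal} if its members lie in distinct cosets, and a \emph{block} is a transversal $k$-set.

We identify functions, subsets and multisets on $G$ with elements of the group algebra $\R[G]$. Write $\Sigma f$ for the sum of the coefficients of $f$, and put
\[
f^*(x)=f(x^{-1}),\qquad \sym f=f+f^*,\qquad f^\circ=f-\frac{\Sigma f}{v}\,G .
\]
Thus $\Delta B=BB^*-|B|$. The norms $\|f\|_p$ are the usual norms of the coefficient vector, and $\|f\|$ is the operator norm of multiplication by $f$ on $\ell^2(G)$. We have $\|f\|_2\leq\|f\|\leq\|f\|_1$, $|\Sigma f|\leq\|f\|$ and $\|f^\circ\|\leq\|f\|$. For $1\leq j\leq k$ define
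\[
\|f\|_{[j]}=\max\Big\{\frac{\|f\|}{v\sqrt{j/k}},\ \frac{\|f\|_2}{\sqrt{jv}},\ \frac{\|f\|_\infty}{j}\Big\}.
\]
Then $\|f\|_{[j']}\leq(j/j')\|f\|_{[j]}$ for $j'\leq j$. The inequalities $\|f\|_2^2\leq\|f\|_1\|f\|_\infty$, $\|f^*f\|_2\leq\|f\|\,\|f\|_2$ and $\|f^*f\|_\infty\leq\|f\|_2^2$ give
\begin{equation}\label{eq:norms}
\|f\|_{[k]}\leq\max\Big\{\frac{\|f\|_1}{v},\frac{\|f\|_\infty}{k}\Big\},\qquad
\|f^*f\|_{[k]}\leq\frac{jv}{k}\,\|f\|_{[j]}^2 .
\end{equation}

Let $\cS$ be the additive group of all $\sym f$ with $f\in\Z[G]$ supported on $\Omega$. Let $G^2$ be the subgroup generated by the squares, so that $G/G^2$ is an elementary abelian $2$-group. Define a homomorphism
\[
\pi:\cS\to G/G^2,\qquad \pi(\sym f)=\prod_x x^{f(x)}\,G^2 .
\]
It is well defined, because two choices of $f$ differ by a sum of terms $x-x^{-1}$. Put
\[
\Lambda=\{\theta\in\cS:\Sigma\theta=0,\ \pi(\theta)=1\}.
\]
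For a block $B$ we have $\Delta B\in\cS$ and $\pi(\Delta B)=(\prod_{x\in B}x)^{k-1}G^2$, which is trivial when $k$ is odd. A uniformly random block has $\E\Delta B=\kappa\Omega$, where $\kappa=k(k-1)/|\Omega|$.

\begin{Theorem}\label{thm:general}
There is an absolute constant $C_1$ with the following property. Let $t$ be a positive integer, put $R=tk/v$ and $L=\log(vt)$, and suppose that $R\geq L^{C_1}$. Let $\mu\in\cS$ satisfy
\[
\Sigma\mu=tk(k-1),\qquad \|\mu-t\kappa\Omega\|_{[k]}\leq R/L^{C_1},
\]
and $\pi(\mu)=1$ if $k$ is odd. Then $\mu=\Delta\F$ for some family $\F$ of $t$ blocks.
\end{Theorem}

The \emph{discrepancy} of a family of blocks is $D(\F)=\Delta\F-|\F|\kappa\Omega$. An \emph{exchange} is a pair $(\cN,\cP)$ of families of blocks with $|\cN|=|\cP|$. Its \emph{size} is $|\cN|$, its \emph{value} is $\Delta\cN-\Delta\cP$, and its \emph{cost} is $\|D(\cN)\|_{[k]}$. Under unions of exchanges, sizes and values add and costs are subadditive.

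The proof has two parts. We show that every small $\theta\in\Lambda$ is the value of an exchange whose cost is smaller still. Adding $\cP$ to a family with error $\theta$ then replaces that error by the discrepancy of $\cN$. Repeating this step does not by itself make the error zero. Lemma \ref{lem:additive} below shows that nevertheless a suitable sequence of $O(L)$ steps produces any prescribed small change exactly.

We use the following conventions until the end of the section. Since $t\geq R\geq(\log4)^{C_1}$, we may assume that $L$ exceeds any given absolute constant; $C_1$ is chosen last. Constants in $O(\cdot)$ are absolute, and $\tO(X)$ denotes a quantity at most $L^cX$ for an absolute constant $c$. All parameters $K,M,n$ below are at most $e^{O(L)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-L^2+O(L)}$. Any $e^{O(L)}$ such events hold simultaneously w.o.p. If two random elements of norm $e^{O(L)}$ agree w.o.p., their means differ by $e^{-L^2+O(L)}$ in all our norms. We call such differences \emph{negligible}.

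\subsection{An additive lemma}

If a subset $S$ of a finite abelian group $\Gamma$ satisfies $S-S=\Gamma$, then Ruzsa's triangle inequality $|S-S||T|\leq|S+T|^2$ (see \cite{TV}) shows that $O(\log\log|\Gamma|)$ copies of $S$ add up to $\Gamma$. The next lemma is an analogue of this known observation, for a finite set that is not a group. The tree in its proof resembles the one in the herding attack of Kelsey and Kohno \cite{KK} on hash functions.

\begin{Lemma}\label{lem:additive}
Let $\cK$ be a nonempty finite subset of an abelian group $\Gamma$, let $\gamma\in\Gamma$, and let $\nu:\cK\to\Gamma$ satisfy
\[
\nu(\theta)+\nu(\theta')\in\cK\quad\text{and}\quad \nu(\theta)+\nu(\theta')-\gamma\in\cK\qquad\text{for all }\theta,\theta'\in\cK .
\]
If $m\geq1$ and $2^m>\log_2|\cK|$, then there exist $\theta_i,\theta_i'\in\cK$, $1\leq i\leq2m$, such that
\[
\sum_{i=1}^{2m}\big(\nu(\theta_i)+\nu(\theta'_i)-\theta_i\big)=\gamma .
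\]
\end{Lemma}

\begin{proof}
Call an element of the form $\nu(\theta)+\nu(\theta')-\theta$ a \emph{step}. Given a probability distribution $p$ on $\cK$, label the leaves of a complete binary tree of depth $m$ by independent samples $X_1,\dots,X_{2^m}$ from $p$. If the children of a vertex have labels $\theta$ and $\theta'$, label it by $\nu(\theta)+\nu(\theta')$. Let $Z$ be the label of the root and $\Phi(p)$ its distribution. Following the path from a leaf to the root shows that each $Z-X_i$ is a sum of $m$ steps.

As the $X_i$ are independent, their mutual informations with $Z$, in bits, satisfy
\[
\sum_i I(X_i;Z)\leq I(X_1,\dots,X_{2^m};Z)\leq\log_2|\cK| .
\]
Hence $I(X_i;Z)<1$ for some $i$. Let $S$ be the support of $(X_i,Z)$. By Jensen's inequality,
\[
\sum_{(x,z)\in S}\Pr(X_i=x)\Pr(Z=z)\geq2^{-I(X_i;Z)}>\frac12 .
\]
We have proved the following for every $p$:
\begin{quote}
$(\ast)$ if $x$ and $z$ are \emph{independent}, with distributions $p$ and $\Phi(p)$, then $z-x$ is a sum of $m$ steps with probability greater than $1/2$.
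\end{quote}

Let $\Phi'(p)$ be the distribution of $Z-\gamma$, which is also supported on $\cK$. The map $\Phi\circ\Phi'$ is a continuous self-map of the simplex of distributions on $\cK$, so it has a fixed point $p$ by Brouwer's theorem. Take $x$ and $z$ independent, with distributions $p$ and $\Phi(p)$. Then $z-\gamma$ and $x$ are independent, with distributions $\Phi'(p)$ and $\Phi(\Phi'(p))$. By two applications of $(\ast)$, with positive probability both $z-x$ and $x-(z-\gamma)$ are sums of $m$ steps. Their sum is $\gamma$.
\end{proof}

\subsection{Random blocks}

Parts (1) and (2) of the next lemma are the matrix Bernstein and Azuma inequalities \cite{Tropp}, applied to the Hermitian dilation of the regular representation. The dimension factor $2v\leq2e^L$ is absorbed by our conventions. All three parts include the scalar case.

\begin{Lemma}\label{lem:conc}
\begin{enumerate}
\item[$(1)$] If $X_i\in\R[G]$ are independent, $\|X_i\|\leq b$ and $\sum\E\|X_i\|^2\leq s^2$, then w.o.p.\ $\|\sum(X_i-\E X_i)\|=\tO(s+b)$.
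\item[$(2)$] A martingale in $\R[G]$ with $n$ increments, each of norm at most $b$, w.o.p.\ ends within distance $\tO(b\sqrt n)$ of its initial value.
\item[$(3)$] Let $V$ be a union of cosets, $W$ a uniformly random transversal $s$-subset of $V$, and $z:V\to\R[G]$. Then w.o.p.
\[
\Big\|\sum_{x\in W}z(x)-\frac s{|V|}\sum_{x\in V}z(x)\Big\|
=\tO\Big(\Big(\frac s{|V|}\sum_{x\in V}\|z(x)\|^2\Big)^{1/2}+\max_{x\in V}\|z(x)\|\Big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For (3), select each coset in $V$ independently with probability $sh/|V|$, and take a uniformly random element from each selected coset. Exactly $s$ cosets are selected with probability at least $1/(g+1)$, since $s$ is the mode. Apply (1) and condition on this event.
\end{proof}

\begin{Lemma}\label{lem:sums}
Let $M\geq1$, $1\leq j\leq k$ and $n=\tO(Mv/k)$. Let $X_1,\dots,X_n\in\R[G]$ be independent. Suppose that $\|X_i\|_\infty=O(j)$ always, that $\|X_i\|=\tO(\sqrt{jk})$ w.o.p., and that $\E|X_i(d)|=\tO(jk/v)$ for all $d\in G$. Then w.o.p.\ $\|\sum(X_i-\E X_i)\|_{[j]}=\tO(\sqrt M)$.
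\end{Lemma}

\begin{proof}
Replace $X_i$ by $0$ when the bound on $\|X_i\|$ fails; this changes its mean negligibly. By Lemma \ref{lem:conc}(1), the operator norm of the centred sum, and hence its $\ell^2$-norm, is $\tO(\sqrt{njk})=\tO(\sqrt{Mjv})$. Also $\sum\E X_i(d)^2=\tO(Mj^2)$, so every coefficient is $\tO(j\sqrt M)$. It remains to note that $\sqrt{jv}\leq v\sqrt{j/k}$.
\end{proof}

Call a random block $B$ \emph{balanced} if $\|B^\circ\|=\tO(\sqrt k)$ w.o.p.\ and $\|\E\Delta B\|_\infty=\tO(k^2/v)$. Since $D(B)=(B^\circ B^{\circ*}-k+\kappa H)^\circ$ and $\kappa h\leq k$, we have
\begin{equation}\label{eq:block}
\|D(B)\|\leq\|B^\circ\|^2+2k .
\end{equation}
So Lemma \ref{lem:sums}, with $j=k$, applies to the discrepancies of independent balanced blocks.

\begin{Lemma}\label{lem:random}
Let $M\geq1$ and $n=O(Mv/k)$.
\begin{enumerate}
\item[$(1)$] For $1\leq i\leq n$, let $S_i$ be a transversal set of size $1$ or $2$, and let $T_i\supseteq S_i$ be a union of at most $2|S_i|$ cosets. Suppose that $\|\sum\Delta S_i\|_\infty=O(Mk)$. Independently complete each $S_i$ to a block $B_i$ by a uniformly random transversal subset of $G\setminus T_i$. Then w.o.p.\ $\|\sum D(B_i)\|_{[k]}=\tO(M)$.
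\item[$(2)$] Let $n\geq2$ and $\alpha\in G/G^2$, with $\alpha=1$ if $k$ is odd. There is a family $\F$ of $n$ blocks with $\pi(\Delta\F)=\alpha$ and $\|D(\F)\|_{[k]}=\tO(\sqrt M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The completions exist because $g\geq k+2$. If any point has to be added, at least $\max\{1,g-4\}\geq g/5$ cosets are available. Hence $\|\E\Delta B_i-\Delta S_i\|_\infty=O(k^2/v)$. Only $O(k)$ pairs in $B_i$ meet $S_i$. The difference of a pair of added points is within total variation distance $O(1/g)$ of the uniform distribution on $\Omega$. Hence $\|\E D(B_i)\|_1=O(k+k^2/g)=O(k)$. Now \eqref{eq:norms} gives $\|\sum\E D(B_i)\|_{[k]}=O(M)$.

The mean of the added set is a multiple of $G-T_i$ with coefficient at most $1/h$. So Lemma \ref{lem:conc}(3) gives $\|B_i^\circ\|=\tO(\sqrt k)$ w.o.p. By \eqref{eq:block}, Lemma \ref{lem:sums} applies to $X_i=D(B_i)-\Delta S_i$, and this proves (1).

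(2) Uniformly random blocks are balanced and have mean discrepancy zero. For odd $k$, take $n$ of them and apply Lemma \ref{lem:sums}. For even $k$, take $n-2$ of them, and let $rG^2$ be the class still required. Add the blocks $Z\cup\{1\}$ and $Z\cup\{r\}$, where $Z$ is a uniformly random transversal $(k-1)$-subset of $G\setminus(H\cup Hr)$. Together they contribute $rG^2$ to $\pi$, and by (1) each has discrepancy of norm $\tO(1)$ w.o.p.
\end{proof}

\subsection{Approximate exchanges}

Our exchanges are built from one identity, a version of the four-term relation familiar from integral designs \cite{GJ}. Suppose that
\begin{equation}\label{eq:four}
B_1=Z+U+X,\quad B_2=Z+U'+X',\quad B_3=Z+U+X',\quad B_4=Z+U'+X
\end{equation}
are blocks, each sum being a disjoint union of sets. Then
\begin{equation}\label{eq:basic}
\Delta B_1+\Delta B_2-\Delta B_3-\Delta B_4=\sym\big((U-U')(X-X')^*\big)\in\Lambda .
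\end{equation}
The value lies in $\Lambda$ because $|U|=|U'|$ and $|X|=|X'|$, so that every point enters the product defining $\pi$ an even number of times.

\begin{Lemma}\label{lem:approx}
There is an absolute constant $c_0\geq1$ with the following property. Let $1\leq j\leq\lfloor k/2\rfloor$, $K\geq1$ and $0<\eta\leq L^{-c_0}$. If $\theta\in\Lambda$ and $\|\theta\|_{[j]}\leq\eta K$, then there is an exchange of size $O(Kv/k)$ and cost $\tO(\sqrt K)+O(\eta^2K)$, with value $\theta-\theta'$, where $\theta'\in\Lambda$ and $\|\theta'\|_{[j]}=\tO(\sqrt K)$.
\end{Lemma}

\begin{proof}
Put $w=\lfloor k/2\rfloor$ and $n=\lceil Kv/k\rceil$.

\emph{Step 1: an averaging operator.} Consider the space of all $Y\in\R[G]$ supported on $\Omega$ with $Y^*=Y$ and $\Sigma Y=0$. Write $Y(u,x)=Y(ux^{-1})$ and
\[
\square(u,u';x,x')=Y(u,x)-Y(u',x)-Y(u,x')+Y(u',x').
\]
For a uniformly random transversal sequence $(u,u',x,x')$, define
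\[
\cT Y=|\Omega|\;\E\big[\square(u,u';x,x')\,ux^{-1}\big].
\]
Let $P$ be the idempotent $H/h$. The matrix $Y(u,x)$ is symmetric, has zero row sums, and vanishes on pairs from one coset. Given $u$ and $x$ with $ux^{-1}=d$, it follows that the conditional means of $Y(u',x)$, $Y(u,x')$ and $Y(u',x')$ are
\[
-\frac{(PY)(d)}{g-2},\qquad-\frac{(YP)(d)}{g-2},\qquad\frac{2(PYP)(d)}{(g-2)(g-3)} .
\]
Thus
\[
\cT Y=Y+\frac{PY+YP}{g-2}+\frac{2PYP}{(g-2)(g-3)} .
\]
So $\cT$ multiplies the three components $(1-P)Y(1-P)$, $PY(1-P)+(1-P)YP$ and $PYP$ of $Y$ by scalars that are at least $1$. These components lie in the same space as $Y$, and multiplication by $P$ increases none of our norms. Hence $\cT$ is invertible and $\|\cT^{-1}\theta\|_{[j]}=O(\|\theta\|_{[j]})$. From now on let
\[
Y=\frac{|\Omega|}{8njw}\,\cT^{-1}\theta .
\]
Then $\|Y\|_{[j]}=O(\eta/j)$, that is,
\begin{equation}\label{eq:Y}
\|Y\|_\infty=O(\eta),\qquad\|Y\|_2^2=O(\eta^2v/j),\qquad\|Y\|=O(\eta v/\sqrt{jk}).
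\end{equation}

\emph{Step 2: the construction.} Choose a uniformly random transversal sequence of length $k+j+w\leq g$. Name its terms $u_i,u_i'$ $(1\leq i\leq j)$ and $x_l,x_l'$ $(1\leq l\leq w)$, and let $Z$ be the set of the remaining $k-j-w$ terms. Put
\[
U=\{u_i\}_i,\quad U'=\{u_i'\}_i,\quad W=\{x_l,x_l'\}_l,\quad a=U-U',\quad\varphi=Ya,
\]
\[
\beta_l=\varphi(x_l)-\varphi(x_l')=\sum_{i=1}^j\square(u_i,u_i';x_l,x_l').
\]
Given the sequence, choose independent signs $\varepsilon_l\in\{\pm1\}$, with mean $\beta_l$ if $|\beta_l|\leq1$ and mean $0$ otherwise. Put
\[
b=\sum_l\varepsilon_l(x_l-x_l'),\qquad X=(W+b)/2,\qquad X'=(W-b)/2,
\]
and form the blocks \eqref{eq:four}. The exchange $(\{B_1,B_2,B_3,B_4\},\{B_3,B_3,B_4,B_4\})$ has value $\sym(ab^*)\in\Lambda$. We take the union of $n$ independent copies of it.

\emph{Step 3: norms in one copy.} Since $\varphi(x)=\sum_{u\in U}Y(u,x)-\sum_{u\in U'}Y(u,x)$, Lemma \ref{lem:conc}(3) and \eqref{eq:Y} give $\|\varphi\|_\infty=\tO(\eta)$ w.o.p. We choose $c_0$ so that this bound is at most $1/2$. Then w.o.p.\ all $|\beta_l|\leq1$.

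Let $\varphi_W$ be the restriction of $\varphi$ to $W$. Then
\[
\varphi_W=\sum_{u\in U}z(u)-\sum_{u\in U'}z(u),\qquad\text{where }z(u)=\sum_{x\in W}Y(u,x)\,x .
\]
For fixed $u$ we have $\E z(u)=(2w/v)Yu$. So Lemma \ref{lem:conc}(3) and \eqref{eq:Y} show that w.o.p.\ $\|z(u)\|=\tO(\sqrt{k/j})$ for all $u\in G$. Given $W$, each of $U$ and $U'$ is a uniformly random transversal $j$-subset of $G\setminus HW$. A second application of Lemma \ref{lem:conc}(3) gives $\|\varphi_W\|=\tO(\sqrt k)$ w.o.p.

Now condition on $U,U',W$, with $\|\varphi\|_\infty\leq1/2$. The partner of a point of $W$ is uniform among the other points of $W$, so the conditional mean of $b$ is
\[
\frac{2w}{2w-1}\Big(\varphi_W-\frac{\Sigma\varphi_W}{2w}\,W\Big),
\]
which has norm at most $4\|\varphi_W\|$. Expose the triples $(x_l,x_l',\varepsilon_l)$ in turn. The continuations of two outcomes of one triple can be coupled so that they differ in at most two later triples. Hence the Doob martingale of $b$ has increments of norm $O(1)$, and Lemma \ref{lem:conc}(2) gives $\|b\|=\tO(\sqrt k)$ w.o.p.

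By Lemma \ref{lem:conc}(3), w.o.p.\ $\|a\|=\tO(\sqrt j)$, and $Z^\circ,U^\circ,U'^\circ,W^\circ$ have norm $\tO(\sqrt k)$. The difference of any two terms of the sequence is uniform on $\Omega$. It follows that $B_1,\dots,B_4$ are balanced, and that $\sym(ab^*)$ satisfies the hypotheses of Lemma \ref{lem:sums}. Therefore, w.o.p., the total value is within $\tO(\sqrt K)$ of its mean in $\|\cdot\|_{[j]}$, and the total discrepancy is within $\tO(\sqrt K)$ of its mean in $\|\cdot\|_{[k]}$.

\emph{Step 4: the means.} Up to negligible errors, we may take the conditional mean of $\varepsilon_l$ to be $\beta_l$ always. Interchanging $u_i$ with $u_i'$, or $x_l$ with $x_l'$, preserves the distribution of the sequence and changes the sign of the corresponding terms $\square$. So terms involving two different indices $i$ have mean zero, and
\[
\E[ab^*]=4jw\,\E[\square(u,u';x,x')\,ux^{-1}]=\frac{4jw}{|\Omega|}\cT Y=\frac{\theta}{2n}.
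\]
Thus the total value has mean $\theta$, as required.

Next,
\[
\sum_{i=1}^4B_iB_i^*=4mm^*+aa^*+bb^*,\qquad\text{where }m=Z+(U+U'+W)/2 .
\]
Only $bb^*$ depends on the signs. With unbiased signs, each $B_i$ would be a uniformly random block. Hence
\[
\sum_{i=1}^4\E D(B_i)=\E\sum_{l\neq l'}\beta_l\beta_{l'}(x_l-x_l')(x_{l'}-x_{l'}')^*=4jw(w-1)\,Q,
\]
where $Q=\E[\square_1\square_2\,x_1x_2^{-1}]$, $\square_l=\square(u,u';x_l,x_l')$, and $(u,u',x_1,x_1',x_2,x_2')$ is a uniformly random transversal sequence. If $w=1$ the sum is zero, so assume $w\geq2$. Then $g\geq8$.

Let the six points instead be independent and uniform on $G$. They are transversal with probability $p\geq1/20$, and $Q=(Q_0-Q_1)/p$, where
\[
Q_0=\E[\square_1\square_2\,x_1x_2^{-1}],\qquad Q_1=\E[\mathbf 1_{\text{not transversal}}\,\square_1\square_2\,x_1x_2^{-1}].
\]
Since $\Sigma Y=0$, averaging over $x_1',x_2',u,u'$ gives $Q_0=2Y^*Y/v^2$. By \eqref{eq:norms}, $\|Q_0\|_{[k]}=O(\eta^2/(jkv))$.

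The product $|\square_1\square_2|$ is at most twice the sum of the eight squares $Y(\tilde u,\tilde x)^2$ with $\tilde u\in\{u,u'\}$ and $\tilde x\in\{x_1,x_1',x_2,x_2'\}$. Given the last four points, each square has mean $\|Y\|_2^2/v$. So $\|Q_1\|_\infty=O(\|Y\|_2^2/v^2)$. Such a square vanishes unless $\tilde u$ and $\tilde x$ lie in distinct cosets. Given two such points, the six points fail to be transversal with probability $O(1/g)$. So $\|Q_1\|_1=O(\|Y\|_2^2/(vg))$. By \eqref{eq:norms} and \eqref{eq:Y}, $\|Q_1\|_{[k]}=O(\eta^2/(jkv))$.

The mean of the total discrepancy therefore has norm $O(njw^2\eta^2/(jkv))=O(\eta^2K)$.
\end{proof}

\subsection{Exact exchanges}

A \emph{move} is an expression $(1-\sigma)(x-y)$ with $\sigma\in G$ and $x,y,\sigma x,\sigma y\in\Omega$. These four elements are its \emph{entries}. The negative of a move is a move. We first realise moves one at a time, and then in batches with a common $\sigma$.

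\begin{Lemma}\label{lem:single}
Let $M\geq1$, and let $f$ be a sum of $O(Mv/k)$ moves in which each element of $\Omega$ is an entry $O(Mk)$ times. Then $\sym f$ is the value of an exchange of size $O(Mv/k)$ and cost $\tO(M)$.
\end{Lemma}

\begin{proof}
For each move, use the exchange $(\{B_1,B_2\},\{B_3,B_4\})$ given by \eqref{eq:four} with
\[
U=\{1\},\qquad U'=\{\sigma\},\qquad X=\{x^{-1}\},\qquad X'=\{y^{-1}\},
\]
where $Z$ is a uniformly random transversal $(k-2)$-set avoiding the cosets of these four points. The condition on the entries says that the four sets are blocks. Apply Lemma \ref{lem:random}(1) to the blocks $B_1$, and again to the blocks $B_2$.
\end{proof}

\begin{Lemma}\label{lem:batch}
Let $M\geq1$ and $\tau\in G$. Let $F\in\Z[G]$ be supported on $\Omega\cap\tau^{-1}\Omega$, with $\Sigma F=0$, $\|F\|_\infty\leq M$ and $\|F\|\leq Mv/\sqrt k$. Then $\sym((1-\tau)F)$ is the value of an exchange of size $\tO(Mv/k)$ and cost $\tO(M)$.
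\end{Lemma}

\begin{proof}
The element $(1-\tau)F$ is a sum of $\|F\|_1/2$ moves in which each element is an entry at most $2M$ times. So Lemma \ref{lem:single} suffices when $\|F\|_1=\tO(Mv/k)$, and in particular when $k=\tO(1)$. We may therefore assume that $k\geq L^c$ and, after increasing $M$, that $M\geq L^c$, for a sufficiently large absolute constant $c$.

Put $n=\lceil10Mv/k\rceil$ and $V=G\setminus(H\cup H\tau)$, so $|V|\geq0.9v$. The element $b=F^*$ satisfies
\begin{equation}\label{eq:inv}
b\in\Z[G],\quad\operatorname{supp}b\subseteq V,\quad\Sigma b=0,\quad\|b\|_\infty\leq M,\quad\|b\|\leq L^3Mv/\sqrt k .
\end{equation}
Suppose that $b$ satisfies \eqref{eq:inv} and $\|b\|_1\geq100n$. We find an exchange of size $2n$, cost $\tO(M)$ and value $\sym((1-\tau)(b-b')^*)$, where $b'$ satisfies \eqref{eq:inv} and $\|b'\|_1\leq0.9\|b\|_1$. After $O(L)$ repetitions, Lemma \ref{lem:single} finishes the proof.

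\emph{The construction.} Put $p=(k-L^2\sqrt k)/|V|$, and let $b^+$ and $b^-$ be the positive and negative parts of $b$. Independently in each coset of $V$, choose at most one point. The point $x$ is chosen and placed in $X_0$ only, in $X_0'$ only, or in both, with respective probabilities
\[
\frac{b^+(x)}n,\qquad\frac{b^-(x)}n,\qquad p-\frac{|b(x)|}{2n}.
\]
These are nonnegative, and their sum over a coset is at most $0.6$. We have $\E X_0=pV+b/(2n)$ and $\E X_0'=pV-b/(2n)$. W.o.p.\ both sets have size between $k-2L^2\sqrt k$ and $k-1$, and at least $g/4$ cosets of $V$ are unused. In that case, take a uniformly random transversal sequence in the unused cosets of $V$, and pad $X_0$ and $X_0'$ with initial segments of it to obtain $(k-1)$-sets $X$ and $X'$. Otherwise let $X=X'$ be any transversal $(k-1)$-subset of $V$; this has a negligible effect on all means.

By \eqref{eq:basic}, the exchange $(\{X+1,\,X'+\tau\},\{X'+1,\,X+\tau\})$ has value $\sym((1-\tau)(X-X')^*)$. Take $n$ independent copies, and put $b'=b-\sum(X-X')$, the sum being over the copies.

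\emph{The cost.} Consider $B=X+1$; the block $X'+\tau$ is treated in the same way. Write $\E X_0=(k/v)G+q$. By \eqref{eq:inv}, $\|q\|=\tO(\sqrt k)$ and $\|q\|_\infty=O(k/v)$. There are $\tO(\sqrt k)$ padding points, so Lemma \ref{lem:conc}(1) gives $\|B^\circ\|=\tO(\sqrt k)$ w.o.p. By independence of the cosets, $\E\Delta X_0$ is the restriction to $\Omega$ of
\[
(\E X_0)(\E X_0)^*=\frac{k^2+2k\Sigma q}{v}\,G+qq^* .
\]
Given $X_0$ and $X_0'$, a point is a padding point with probability $\tO(\sqrt k/v)$, and two points are both padding points with probability $\tO(k/v^2)$. So the pairs in $B$ that involve $1$ or a padding point contribute $\tO(k^{3/2}/v)$ to each coefficient of $\E\Delta B$. Since $\kappa=k^2/v+O(k/v)$, we obtain
\[
|\E D(B)(d)|\leq|(qq^*)(d)|+\tO(k^{3/2}/v)\qquad(d\in G).
\]
Here $\|qq^*\|_2\leq\|q\|\,\|q\|_2=\tO(k^{3/2}/\sqrt v)$ and $\|qq^*\|_\infty=O(k^2/v)$. Also $\|\E D(B)\|=\tO(k)$ by \eqref{eq:block}. Thus $B$ is balanced and $\|\E D(B)\|_{[k]}=\tO(k/v)$. By Lemma \ref{lem:sums}, the cost is $\tO(M)$ w.o.p.

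\emph{The remainder.} W.o.p.\ $b'=b_1+b_2$, where $b_1=b-\sum(X_0-X_0')$ and $b_2$ comes from the padding. The element $b_1$ has mean zero and is a sum of independent contributions, one for each copy and coset. So w.o.p.\ $\|b_1\|_\infty=\tO(\sqrt M)$ and $\|b_1\|=\tO(\sqrt{Mv})$. Further, $\|b_2\|\leq\|b_2\|_1\leq2nL^2\sqrt k$, and w.o.p.\ $\|b_2\|_\infty=\tO(M/\sqrt k+1)$. As $k,M\geq L^c$, the element $b'$ satisfies \eqref{eq:inv} w.o.p.

If $|b(x)|=r$, then $|b_1(x)|$ is distributed as $|\operatorname{Bin}(n,r/n)-r|$. Its mean is at most $2/e$ for $r=1$ and at most $\sqrt r$ in general, hence always at most $3r/4$. One copy contributes $\big||X_0|-|X_0'|\big|$ points to $b_2$, and $|X_0|-|X_0'|$ has mean zero and variance at most $\|b\|_1/n$. Therefore
\[
\E\|b_1\|_1+\E\|b_2\|_1\leq\tfrac34\|b\|_1+\sqrt{n\|b\|_1}\leq0.85\|b\|_1 .
\]
By Markov's inequality, $\|b'\|_1\leq0.9\|b\|_1$ with probability at least $1/20$. So some outcome has all the required properties.
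\end{proof}

In the next two lemmas a \emph{pair} is an expression $x-y$ with $x,y\in\Omega$. Its \emph{type} is $x^{-1}y$. Two pairs of the same type differ by a move.

\begin{Lemma}\label{lem:squares}
If the type of a pair $x-y$ lies in $G^2$, then $\sym(x-y)=\sym f$ for some sum $f$ of $O(L)$ moves.
\end{Lemma}

\begin{proof}
Every $r\in G^2$ is a product of $m=\lfloor\log_2v\rfloor+1$ squares. Indeed, let $\iota(\chi)\in\{0,\pm1\}$ be the Frobenius--Schur indicator of an irreducible character $\chi$ (see \cite[Chapter 4]{Isaacs}). For uniform $s\in G$, the element $\E s^2$ acts in the corresponding representation as the scalar $\iota(\chi)/\chi(1)$. Hence, for independent uniform $s_i$,
\[
v\Pr(s_1^2\cdots s_m^2=r)=\sum_\chi\chi(1)\Big(\frac{\iota(\chi)}{\chi(1)}\Big)^m\chi(r^{-1}).
\]
Each real linear character contributes $1$, and the other linear characters contribute $0$. The remaining terms have total absolute value at most $2^{-m}v<1$. So the probability is positive.

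For each $r\in G$ fix a pair $e(r)$ of type $r$. As $g\geq4$, for any $r,r'$ there is $z$ with $z,zr,zrr'\in\Omega$. It follows that $e(rr')-e(r)-e(r')$ is a sum of three moves. For $s\in\Omega$, the pair $s^{-1}-s$ has type $s^2$ and $\sym(s^{-1}-s)=0$. Hence $2\sym e(s)$ is the symmetrisation of a sum of $O(1)$ moves. The same holds for $s\in H$, since such an $s$ is a product of two elements of $\Omega$. Writing the type of $x-y$ as $s_1^2\cdots s_m^2$ completes the proof.
\end{proof}

\begin{Lemma}\label{lem:exact}
Let $M\geq1$, and let $\theta\in\Lambda$ satisfy $\|\theta\|_{[1]}\leq M$. Then $\theta$ is the value of an exchange of size $\tO(Mv/k)$ and cost $\tO(M)$.
\end{Lemma}

\begin{proof}
Following Erd\H os and R\'enyi \cite{ER}, fix $\tau_1,\dots,\tau_\ell\in G$, with $\ell=\lceil3\log_2v\rceil$, such that for uniform $e\in\{0,1\}^\ell$ the product $\tau_\ell^{e_\ell}\cdots\tau_1^{e_1}$ is within total variation distance $1/v$ of uniform. Such elements exist. For independent uniform $\tau_i$, two distinct vectors $e$ give the same product with probability $1/v$, so the expected squared $\ell^2$-distance from the uniform distribution is at most $2^{-\ell}$.

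Let $f=\theta/2+\sum\pm(d-d^{-1})/2$, with one term for each set $\{d,d^{-1}\}$ on which $\theta$ is odd. As $\theta$ is even on involutions, $f$ is integral. Also $\sym f=\theta$, $\Sigma f=0$ and $\|f\|_\infty\leq M$. Random signs give $\|f\|\leq\|\theta\|+\tO(\sqrt v)$. Thus, with $M'=L^cM$ for a large absolute constant $c$, we have:
\begin{quote}
$(\dagger)$ $f$ is a sum of $N\leq Mv$ pairs, each element of $\Omega$ occurs in them at most $M'$ times, and $\|f\|\leq M'v/\sqrt k$.
\end{quote}
We claim that any $f$ satisfying $(\dagger)$ with $N\geq2$ can be written as
\begin{equation}\label{eq:round}
f=f'+f''+\sum_{i=1}^\ell(1-\tau_i)F_i ,
\end{equation}
where $f'$ satisfies $(\dagger)$ with $\lceil N/2\rceil$ pairs, and where $f''$ and the $F_i$ satisfy the hypotheses of Lemmas \ref{lem:single} and \ref{lem:batch}, respectively, with $\tO(M)$ in place of $M$.

Group the pairs into couples, leaving at most one pair over. All random choices below are independent for different couples. For a couple $x-y$, $x'-y'$, choose $z$ uniformly subject to
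\[
z,\quad zy^{-1}x,\quad zx'^{-1}y'\in\Omega .
\]
This excludes at most three cosets. With $\sigma=zy^{-1}$ and $\sigma'=zx'^{-1}$,
\[
(x-y)+(x'-y')=(1-\sigma)(x-y)+(1-\sigma')(x'-y')+(\sigma x-\sigma'y').
\]
The right side consists of two moves and a new pair. Let $f'$ be the sum of the new pairs and the leftover pair.

Each of $z$, $\sigma x$, $\sigma'y'$ takes any given value with probability at most $4/v$. So w.o.p.\ each element occurs $\tO(M)$ times among them. The mean of a new pair has $\ell^1$-norm $O(1/g)$, so w.o.p.\ $\|f'\|=O(Mv/g)+\tO(\sqrt{Mv})$. These two bounds do not depend on $c$. Hence $f'$ satisfies $(\dagger)$ if $c$ is large enough. Also, each element is an entry of the moves $\tO(M)$ times.

For each move $(1-\sigma)(x-y)$ just constructed, take a uniform vector $e\in\{0,1\}^\ell$, and put $s_0=1$ and $s_i=\tau_i^{e_i}s_{i-1}$. Both $s_\ell$ and $\sigma$ are within distance $O(1/g)$ of uniform, so we can couple them to be equal with probability $1-O(1/g)$. Call the move \emph{good} if $s_\ell=\sigma$ and $s_ix,s_iy\in\Omega$ for all $i$. Let $f''$ be the sum of the other moves.

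The distribution of $s_i$ is the same for all moves. For each $s\in G$, the original pairs contain at most $M'h$ occurrences of elements of $s^{-1}H$. So the expected number of moves that are not good is $O(Mv/g+\ell M'h)$, and w.o.p.\ their number is $\tO(Mv/k)$. Thus $f''$ is as claimed.

Since $1-s_\ell=\sum_ie_i(1-\tau_i)s_{i-1}$, equation \eqref{eq:round} holds with
\[
F_i=\sum_{\text{good moves}}e_is_{i-1}(x-y).
\]
This element has sum zero and is supported on $\Omega\cap\tau_i^{-1}\Omega$. Let $\widetilde F_i$ be the same sum over all moves. Each element of $G$ occurs in its terms at most $M'$ times on average, so w.o.p.\ $\|F_i\|_\infty=\tO(M)$. The mean of $\widetilde F_i$ is $\frac12(\E s_{i-1})f_0$, where $f_0$ is $f$ without the leftover pair. This has norm at most $\|f\|+2$. By Lemma \ref{lem:conc}(1), w.o.p.
\[
\|F_i\|\leq\|\widetilde F_i\|+\|F_i-\widetilde F_i\|_1\leq\|f\|+\tO(\sqrt{Mv})+\tO(Mv/k)=\tO(Mv/\sqrt k).
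\]
This proves the claim.

After $O(L)$ applications of \eqref{eq:round}, at most one pair remains. It differs from $f$ by a sum of moves. The symmetrisation of a move lies in $\Lambda$, and so does $\theta$. Hence the type of the remaining pair lies in $G^2$, and Lemma \ref{lem:squares} applies to it. Lemmas \ref{lem:single} and \ref{lem:batch} now give $O(L^2)$ exchanges whose union is the one required.
\end{proof}

\begin{Lemma}\label{lem:exchange}
There is an absolute constant $c_1$ with the following property. Let $K\geq L^{c_1}$, $A=K/L^{c_0+1}$ and $t_0=\lceil L^2Kv/k\rceil$. Every $\theta\in\Lambda$ with $\|\theta\|_{[k]}\leq A$ is the value of an exchange $(\cN,\cP)$ of size exactly $t_0$ and cost at most $A/10$, with $\pi(\Delta\cN)=1$.
\end{Lemma}

\begin{proof}
Put $\eta=3L^{-c_0-1}$. For $j=\lfloor k/2\rfloor$ we have $\|\theta\|_{[j]}\leq3A=\eta K$, so Lemma \ref{lem:approx} applies. If $c_1$ is large, the remainder satisfies $\|\theta'\|_{[\lceil j/2\rceil]}=\tO(\sqrt K)\leq\eta K$. We can therefore repeat with $\lceil j/2\rceil$ in place of $j$, and continue until the lemma has been applied with $j=1$. To the last remainder we apply Lemma \ref{lem:exact}, with $M=\tO(\sqrt K)$.

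The union of these exchanges has value $\theta$ and size $O(LKv/k)+\tO(\sqrt K\,v/k)\leq t_0-2$. Add to both of its sides the same family from Lemma \ref{lem:random}(2), chosen so that the size becomes $t_0$ and $\pi(\Delta\cN)=1$. The total cost is
\[
\tO(\sqrt K)+O(L\eta^2K)=\tO(\sqrt K)+O(A/L^{c_0})\leq A/10 .\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
Put $K=R/L^4$, and let $A$ and $t_0$ be as in Lemma \ref{lem:exchange}. Thus $A=R/L^{c_0+5}$ and $t_0=\lceil t/L^2\rceil$. Let
\[
\cK=\{\theta\in\Lambda:\|\theta\|_{[k]}\leq A\}.
\]
Then $|\cK|\leq(2Ak+1)^v$, so there is a positive integer $m=O(L)$ with $2^m>\log_2|\cK|$. Note that $4mt_0\leq t/2$.

By Lemma \ref{lem:random}(2), there are families $\F_0$ and $\F_1$, of $t_0$ and $t-4mt_0$ blocks, with $\pi(\Delta\F_0)=1$ and $\pi(\Delta\F_1)=\pi(\mu)$, whose discrepancies have norm $\tO(\sqrt R)$. Put
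\[
\gamma=\mu-\Delta\F_1-4m\Delta\F_0 .
\]
Then $\gamma\in\Lambda$. If $C_1$ is large, $\|\gamma\|_{[k]}\leq R/L^{C_1}+\tO(\sqrt R)\leq A/2$ and $\|D(\F_0)\|_{[k]}\leq A/10$.

For each $\theta\in\cK$ fix an exchange $(\cN(\theta),\cP(\theta))$ from Lemma \ref{lem:exchange}, and put
\[
\nu(\theta)=\Delta\cN(\theta)-\Delta\F_0 .
\]
Then $\nu(\theta)\in\Lambda$ and $\|\nu(\theta)\|_{[k]}\leq A/5$, so the hypotheses of Lemma \ref{lem:additive} hold. Let $\theta_i,\theta_i'$ be the elements it provides. Let $\F$ be the union of $\F_1$ and the families $\cP(\theta_i)$ and $\cN(\theta_i')$, $1\leq i\leq2m$. It has $t$ blocks, and
\[
\Delta\F=\Delta\F_1+4m\Delta\F_0+\sum_{i=1}^{2m}\big(\nu(\theta_i)-\theta_i+\nu(\theta_i')\big)=\mu .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Necessity is Lemma \ref{lem:nece}. Conversely, put $\mu=\lambda\Omega$. By (1), $t=\lambda/\kappa$ is an integer, and by (2), $\mu\in\cS$. The class $\pi(\mu)$ lies in $N/G^2$, for a subgroup $N$ of index two, exactly when $\lambda|\Omega\setminus N|/2$ is even. These subgroups intersect in $G^2$, so (3) says that $\pi(\mu)=1$ for odd $k$.

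Finally, $R=\lambda|\Omega|/((k-1)v)\geq\frac34(\log v)^C$, and $L\leq\log(Rv^2)\leq3\max\{\log v,\log R\}$. Since $v\geq4$, we have $R\geq L^{C_1}$ when $C$ is large enough. Apply Theorem \ref{thm:general}.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $C$ is a sufficiently large absolute constant. Designs may have repeated blocks. The \emph{development} of a family of base blocks consists of the translates $Bx$, one for each base block $B$ and each $x\in G$.

\subsection{Cyclic group divisible designs}

A $(k,\lambda)$-\emph{group divisible design} of type $h^g$ has $gh$ points, divided into $g$ classes of size $h$, and blocks of size $k$. Two points lie in $\lambda$ common blocks if their classes differ, and in none otherwise. For $h=1$ this is a $2$-$(g,k,\lambda)$ design. The development of a $(G,H,k,\lambda)$-DF is such a design, with the cosets of $H$ as classes and with $G$ acting regularly on the points.

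\begin{Theorem}\label{thm:cyclic}
Let $k\geq2$, $g\geq2k$ and $\lambda\geq k(\log gh)^C$. There exists a $(gh,h,k,\lambda)$-CDF if and only if
\begin{enumerate}
\item[$(1)$] $\lambda h(g-1)\equiv0\pmod{k(k-1)}$;
\item[$(2)$] $\lambda$ is even when $g$ is even and $h$ is odd;
\item[$(3)$] $\lambda gh\equiv0\pmod8$ when $k$ is odd and $g$ is even;
\item[$(4)$] $\lambda h(g-1)\equiv0\pmod8$ when $k$ and $g$ are odd and $h$ is even.
\end{enumerate}
Under these conditions there is a cyclic $(k,\lambda)$-group divisible design of type $h^g$.
\end{Theorem}

\begin{proof}
If $gh$ is odd, the parity conditions of Lemma \ref{lem:nece} are empty. Otherwise, the involution of $\Z_{gh}$ lies outside $H$ exactly when $h$ is odd. The number of odd residues outside $H$ is $gh/2$ for even $g$, and $h(g-1)/2$ for odd $g$. Apply Theorem \ref{thm:main}.
\end{proof}

The equation $\lambda_0(v-1)=k(k-1)$ does not guarantee a symmetric design, let alone a difference set. Theorem \ref{thm:main}, with $\lambda=t\lambda_0$, shows that moderate multiples of these parameters are always realised, over any group.

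\begin{Theorem}\label{thm:multiple}
Let $\lambda_0(v-1)=k(k-1)$ with $\lambda_0\in\Z$ and $2\leq k\leq v/2$. Let $t\geq(2v/k)(\log v)^C$, with $4\mid t$ if $v$ is even. Then every group $G$ of order $v$ has a $(G,k,t\lambda_0)$-DF, which consists of $t$ base blocks.
\end{Theorem}

For the Hadamard parameters $(4n-1,2n-1,n-1)$, polylogarithmically many base blocks thus suffice for every $n$. For the parameters of a projective plane, we obtain a cyclic $2$-$(n^2+n+1,n+1,\lambda)$ design for every $n\geq2$ and every $\lambda\geq2(n+1)(3\log n)^C$.

\subsection{1-rotational designs}

A design on $G\cup\{\infty\}$ is \emph{$1$-rotational over $G$} if it is invariant under right translation, with $\infty$ fixed. Here we use the freedom to prescribe a nonconstant list of differences.

\begin{Theorem}\label{thm:rot}
Let $G$ be a group of order $v$, let $3\leq k\leq v/2$, and let $\lambda\geq k(\log v)^C$. If $k-1$ divides $\lambda$ and $k$ divides $\lambda(v+1)$, then there is a $1$-rotational $2$-$(v+1,k,\lambda)$ design over $G$.
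\end{Theorem}

\begin{proof}
Take $H=\{1\}$. The numbers $s=\lambda/(k-1)$ and $t=s(v-k+1)/k$ are integers, and $2\leq s\leq t$. Here $R=tk/v\geq s/2$, so $R$ exceeds any fixed power of $L$ when $C$ is large. Since $k(k-1)$ divides $\lambda(v+1)$, the index $\lambda$ is even if $v$ is even. Hence $\lambda\Omega\in\cS$.

Lemma \ref{lem:random}(2), with block size $k-1$, gives a family $\F_\infty$ of $s$ sets of size $k-1$ whose discrepancy has norm $\tO(\sqrt R)$. If $k$ is odd, then $k-1$ is even, and we can also require $\pi(\Delta\F_\infty)=\pi(\lambda\Omega)$. Theorem \ref{thm:general} now gives a family $\F$ of $t$ blocks with $\Delta\F=\lambda\Omega-\Delta\F_\infty$. Adjoin $\infty$ to each member of $\F_\infty$ and develop both families. Two points of $G$ lie in $\lambda$ common blocks, and $\infty$ lies with each point in $s(k-1)=\lambda$ blocks.
\end{proof}

\subsection{Optimal quasi-cyclic constant-weight codes}

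Let $A(n,d,w)$ be the largest size of a binary code of length $n$, minimum distance $d$ and constant weight $w$. Johnson \cite{Johnson} proved that $A(n,2\delta,w)\leq\delta n/(w^2-wn+\delta n)$ whenever the denominator is positive. A code of length $tv$ is \emph{quasi-cyclic of index $t$} if it is invariant under simultaneous cyclic shifts of $t$ segments of length $v$.

\begin{Theorem}\label{thm:code}
Let $2\leq k\leq v/2$ and $t\geq(2v/k)(\log v)^C$. Suppose that $\lambda=tk(k-1)/(v-1)$ is an integer, divisible by $4$ if $v$ is even. Then $A(tv,2(tk-\lambda),tk)=v$, and this value is attained by a quasi-cyclic code of index $t$.
\end{Theorem}

\begin{proof}
Theorem \ref{thm:main} gives a $(\Z_v,k,\lambda)$-DF with base blocks $B_1,\dots,B_t$. For each $x\in\Z_v$, concatenate the characteristic vectors of the translates of $B_1,\dots,B_t$ by $x$. The resulting $v$ words have weight $tk$, and any two share exactly $\lambda$ ones. With $\delta=tk-\lambda$, the denominator in Johnson's bound is $t(tk^2-\lambda v)=t\delta$, so the bound equals $v$.
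\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem \ref{thm:general} realises every admissible list of differences near a constant one, and there are exponentially many such lists in $v$. On the other hand, there are at most $v^{tk}$ families of $t$ blocks. So a result of this kind needs $tk$ to be at least of order $v/\log v$, and our threshold is within a power of $\log v$ of that. This count says nothing about the single list $\lambda\Omega$, for which algebraic constructions sometimes do much better.

Three questions remain. The first is whether $\log|G|$ can be replaced by $\log k$ in Theorem \ref{thm:main}. That would determine the whole spectrum of orders for a given pair $(k,\lambda)$ in this range. The second concerns $k\leq[G:H]<2k$, which includes the transversal designs and which our exchanges do not cover. The third is algorithmic. The exchanges come from explicit random procedures, but Lemma \ref{lem:additive} is purely existential, and we do not know how to find these difference families in polynomial time.

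\end{document}
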